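\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lk}{lk}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hP}{\widehat{P}}

\begin{document}

\title[Links with a common lift]{The number of links with a common lift in a spherical 3-manifold}
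\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every spherical 3-manifold $X$, we determine how many non-isotopic links in $X$ can have isotopic preimages in $S^{3}$.
There is no bound if $X$ contains a Klein bottle, and otherwise the maximum is $1$, $2$, or $4$.
It is $1$ exactly for $S^{3}$, $\bbR\bbP^{3}$, the binary octahedral space, and the Poincar\'e homology sphere.
We also solve the same problem up to orientation-preserving diffeomorphism.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $X = S^{3}/G$ be a spherical 3-manifold, where $G$ is a finite subgroup of $\SO(4)$ acting freely.
The preimage in $S^{3}$ of a link in $X$ is called its \emph{lift}.
For lens spaces, the lifts are the freely periodic links of Hartley~\cite{Hartley81}, and asking whether a link is determined by its lift amounts to asking whether a free periodicity is unique.
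Sakuma~\cite{Sakuma86} and Boileau and Flapan~\cite{BF87} established this uniqueness for non-trivial prime knots.
Using their work, Cattabriga and Manfredi~\cite{CM18} showed that at most four isotopy classes of knots in a lens space lift to a given non-trivial knot.
Manfredi~\cite{Manfredi14} found pairs of distinct links with the same lift in $L(4,1)$ and in $L(2q+1,q)$, and Yoshida~\cite{YoshidaQ8} found triples in $L(4,1)$.
On the other hand, Yoshida~\cite{Yoshida25} proved that every link in $\bbR\bbP^{3}$ is determined up to isotopy by its lift.
To our knowledge, no bound valid for all links was known for any $G$ of order greater than two.

In this paper, we find the optimal bound for every $X$.
We work in the smooth category.
Links are unoriented, and \emph{all diffeomorphisms and group actions preserve the orientations of the ambient manifolds}.
Two links in $X$ are \emph{equivalent} if a diffeomorphism of $X$ carries one to the other, and \emph{isotopic} if this diffeomorphism can be chosen isotopic to the identity.
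Let $n(X)$, respectively $d(X)$, be the supremum of the cardinalities of the sets of pairwise non-isotopic, respectively pairwise inequivalent, links in $X$ whose lifts are all isotopic.

We write $T^{*}$, $O^{*}$, and $I^{*}$ for the binary tetrahedral, octahedral, and icosahedral groups, and $C_{m}$ for the cyclic group of order $m$.
The list of spherical 3-manifolds is recalled in Section~\ref{section:forms}.
Those containing an embedded Klein bottle are the prism manifolds and the lens spaces $L(4k,2k\pm1)$ with $k \geq 1$ \cite{BW69, Kim78, Rubinstein79}.

\begin{thm}
\label{thm:main}
Let $X$ be a spherical 3-manifold.
\begin{enumerate}
\item If $X$ contains a Klein bottle, then $n(X) = d(X) = \infty$.
\item If $X$ contains no Klein bottle, then $n(X)$ and $d(X)$ are given by the following table, in which $m>1$ and congruences are modulo $p$.
Both values are attained by hyperbolic links.
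\end{enumerate}
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
$X$ & $n(X)$ & $d(X)$ \\ \hline
$S^{3}$; \ $\bbR\bbP^{3}$; \ $S^{3}/O^{*}$; \ $S^{3}/I^{*}$ & $1$ & $1$ \\
$L(p,\pm1)$, $p \geq 3$; \ $S^{3}/T^{*}$; \ $S^{3}/(O^{*} \times C_{m})$; \ $S^{3}/(I^{*} \times C_{m})$ & $2$ & $1$ \\
$L(p,q)$, $q^{2} \equiv 1$, $q \not\equiv \pm1$; \ $S^{3}/(T^{*} \times C_{m})$ & $4$ & $1$ \\
$L(p,q)$, $q^{2} \not\equiv 1$; \ the diagonal tetrahedral manifolds & $4$ & $2$
\end{tabular}
\end{center}
\end{thm}

The entry $n(\bbR\bbP^{3}) = 1$ is the main theorem of \cite{Yoshida25}.
The cases in which the lift is a complete invariant can be read off at once.

\begin{cor}
The lift determines every link in $X$ up to isotopy if and only if $X$ is $S^{3}$, $\bbR\bbP^{3}$, $S^{3}/O^{*}$, or the Poincar\'e homology sphere $S^{3}/I^{*}$.
It determines every link in $L(p,q)$ up to equivalence if and only if $q^{2} \equiv 1 \pmod{p}$ and $L(p,q)$ is not of the form $L(4k,2k\pm1)$.
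\end{cor}

For example, links in $L(p,1)$ are determined up to equivalence by their lifts for every $p \neq 4$, whereas arbitrarily many inequivalent links in $L(4,1)$ can share a lift.

Our general plan comes from \cite{KMMY25, Yoshida25}: one selects an outermost JSJ piece, re-embeds it as a link exterior as in \cite{Budney06}, and linearizes a finite group of its symmetries.
In \cite{Yoshida25}, the decisive point is that $\SO(4)$ contains only one free involution, and the Seifert fibered pieces are treated by listing them.
We replace the first step by a conjugacy argument in finite subgroups of $\SO(4)$.
We replace the second by an averaging argument and a count of orbits on the base surface, which keep track of what is attached to the piece.
This count breaks down precisely when there is a Klein bottle.

In Section~\ref{section:forms}, we express the numbers in the table as indices of subgroups.
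In Section~\ref{section:examples}, we construct links that give the lower bounds.
In Section~\ref{section:tori}, we show how to re-embed and glue group actions.
In Section~\ref{section:pieces}, we compare actions on a single hyperbolic or Seifert fibered piece.
In Section~\ref{section:jsj}, we pass to arbitrary links and finish the proof.

\section{Spherical space forms}
\label{section:forms}

We will use the following two theorems.
The second combines the uniqueness of the spherical structure with the fact that the isometry group meets every component of the diffeomorphism group.

\begin{thm}[\cite{DL09}]
\label{thm:linear}
Every smooth finite group action on $S^{3}$ is conjugate by a diffeomorphism to an orthogonal action.
\end{thm}

\begin{thm}[\cite{McCullough02}]
\label{thm:isometry}
Every diffeomorphism between spherical 3-manifolds is isotopic to an isometry.
\end{thm}

Let $\kappa \colon \SO(4) \to \SO(3) \times \SO(3)$ be the double covering.
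We arrange that $\UU(2) = \kappa^{-1}(\SO(3) \times \SO(2))$, and that the first component of $\kappa$ gives the action of $\UU(2)$ on the base $\bbC\bbP^{1}$ of the Hopf fibration.
Then $\kappa$ sends $\diag(e^{2\pi i\theta_{1}}, e^{2\pi i\theta_{2}})$ to a pair of rotations through the angles $2\pi(\theta_{1}-\theta_{2})$ and $2\pi(\theta_{1}+\theta_{2})$.
Let $A$ and $B$ be the projections of $\kappa(G)$ to the two factors.

Reversing the orientation of $X$ does not change $n(X)$ or $d(X)$.
After a conjugation in $\mathrm{O}(4)$, we may therefore assume that $G \subset \UU(2)$, so that $B$ is cyclic, and that one of the following holds (see \cite{McCullough02, Scott83}).
\begin{itemize}
\item \emph{Lens spaces} $L(p,q)$.
The group $G$ is generated by $\diag(e^{2\pi i/p}, e^{2\pi iq/p})$.
Here $|A| = p/\gcd(p,q-1)$ and $|B| = p/\gcd(p,q+1)$.
\item \emph{Prism manifolds}.
The group $A$ is dihedral of order at least four.
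\item \emph{Polyhedral products}.
The group $A$ is tetrahedral, octahedral, or icosahedral, $m = |B|$ is coprime to $|A|$, and $G = \kappa^{-1}(A \times B)$.
Thus $G$ is $T^{*} \times C_{m}$, $O^{*} \times C_{m}$, or $I^{*} \times C_{m}$.
\item \emph{Diagonal tetrahedral manifolds}.
The group $A$ is tetrahedral, $|B|$ is an odd multiple of $9$, and $G = \kappa^{-1}\{(a,b) \mid \chi_{A}(a) = \chi_{B}(b)\}$ for surjections $\chi_{A} \colon A \to C_{3}$ and $\chi_{B} \colon B \to C_{3}$.
\end{itemize}
The lens spaces with $|A| = 2$ or $|B| = 2$ are the spaces $L(4k,2k\pm1)$.
Hence $X$ contains a Klein bottle if and only if $A$ or $B$ is dihedral or of order two.

\emph{For the rest of this section, $X$ contains no Klein bottle.}
Each of $A$ and $B$ is then trivial, cyclic of order at least three, or polyhedral (that is, tetrahedral, octahedral, or icosahedral).
Its centralizer in $\SO(3)$ is accordingly $\SO(3)$, a circle, or trivial.
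Let $\cC$ and $\cN$ be the centralizer and the normalizer of $G$ in $\SO(4)$, and put
\[
\hN = \kappa^{-1}(\Norm(A) \times \Norm(B)),
\]
where $\Norm$ and $\Cent$ refer to $\SO(3)$.
We have $G\cC \subset \cN \subset \hN$.
The following computation is essentially contained in \cite{McCullough02}.

\begin{lem}
\label{lem:index}
The group $\cC$ is connected, and $G\cC$ is a normal subgroup of $\hN$ containing $\kappa^{-1}(A \times B)$.
The two columns of numbers in Theorem~\ref{thm:main} are $[\hN : G\cC]$ and $[\hN : \cN]$.
\end{lem}
\begin{proof}
The group $\Cent(A) \times \Cent(B)$ is connected.
So is its preimage under $\kappa$, which contains the circle of scalar matrices and hence a path from $I$ to $-I$.
The commutator with an element of $G$ maps this preimage continuously to $\{\pm I\}$, and is therefore trivial.
It follows that the preimage is $\cC$.
Since $B \subset \Cent(B)$, we obtain $G\cC = \kappa^{-1}(A\Cent(A) \times \Cent(B))$, and
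\[
\hN/G\cC \cong \frac{\Norm(A)}{A\Cent(A)} \times \frac{\Norm(B)}{\Cent(B)}.
\]
A factor on the right has order one for a trivial, octahedral, or icosahedral group, and order two for a non-trivial cyclic or tetrahedral group.
This gives the first column.

For a polyhedral product, and for $p \leq 2$, it is clear that $\cN = \hN$.
For a diagonal tetrahedral manifold, the generators of the two factors invert $\chi_{A}$ and $\chi_{B}$ respectively.
Neither of them normalizes $G$, but their product does.
For $L(p,\pm1)$ with $p \geq 3$, complex conjugation lies in $\cN \setminus G\cC$, and so $\cN = \hN$.
For the other lens spaces, $\hN/G\cC$ is generated by complex conjugation and the exchange of the two coordinates.
The former normalizes $G$, and the latter does so if and only if $q^{2} \equiv 1 \pmod{p}$.
\end{proof}

Let $\iota \colon G \to \SO(4)$ be the inclusion.
We regard actions as homomorphisms, so that $f$ conjugates $\rho$ to $\rho'$ if $f\rho(g)f^{-1} = \rho'(g)$ for every $g$.
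An action of $G$ on an oriented 3-sphere is \emph{of type $X$} if it is conjugate to $\iota$ by a diffeomorphism.

\begin{lem}
\label{lem:type}
A homomorphism $\sigma \colon G \to \SO(4)$ of type $X$ is equal to $\gamma\iota\gamma^{-1}$ for some $\gamma \in \SO(4)$.
A diffeomorphism of $S^{3}$ commuting with every element of $G$ induces a diffeomorphism of $X$ isotopic to the identity.
\end{lem}
\begin{proof}
A diffeomorphism $f$ conjugating $\iota$ to $\sigma$ descends to a diffeomorphism $X \to S^{3}/\sigma(G)$.
Lifting the isotopy of Theorem~\ref{thm:isometry}, we join $f$ to some $\gamma \in \SO(4)$ through diffeomorphisms conjugating $\iota$ to $\sigma$.
If $\sigma = \iota$, then $\gamma$ belongs to the connected group $\cC$, and the path can be continued to the identity.
\end{proof}

\begin{lem}
\label{lem:overgroup}
Let $\Gamma \subset \SO(4)$ be a finite group containing $G$.
If $\gamma \in \SO(4)$ and $\gamma G\gamma^{-1} \subset \Gamma$, then $\gamma \in \Gamma\hN$.
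\end{lem}
\begin{proof}
In a finite subgroup $\Lambda$ of $\SO(3)$, two isomorphic subgroups that are neither dihedral nor of order two are conjugate.
Indeed, if $\Lambda$ is cyclic or dihedral, they coincide.
If $\Lambda$ is polyhedral, the subgroups of order $3$ or $5$ are Sylow subgroups.
The remaining non-trivial proper subgroups to consider are the three conjugate copies of $C_{4}$ and the tetrahedral subgroup in the octahedral group, and the five conjugate tetrahedral subgroups of the icosahedral group.

Put $G' = \gamma G\gamma^{-1}$, and let $A'$ and $B'$ be the projections of $\kappa(G')$.
The groups $A$ and $A'$ are conjugate in the first projection of $\kappa(\Gamma)$.
Multiplying $\gamma$ on the left by an element of $\Gamma$, we may assume that $A' = A$.
Let $K = \{k \mid (1,k) \in \kappa(\Gamma)\}$.
The group $\kappa(\Gamma) \cap (A \times \SO(3))$ is equal both to $(1 \times K)\kappa(G)$ and to $(1 \times K)\kappa(G')$.
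Its second projection is thus $KB = KB'$.
The subgroups $B$ and $B'$ are conjugate in $KB$, and hence by an element of $K$.
After a further multiplication by an element of $\Gamma$, we have both $A' = A$ and $B' = B$, which means that $\gamma \in \hN$.
\end{proof}

\section{Links with a common lift}
\label{section:examples}

We now prove the lower bounds.
The first construction extends Manfredi's cablings of the Hopf link \cite{Manfredi14} to satellites of many Hopf fibers.

\begin{prop}
\label{prop:klein}
Suppose that $X$ contains a Klein bottle.
For every $k$, there are $k$ links in $X$ with isotopic lifts and pairwise different numbers of components.
\end{prop}
\begin{proof}
Replacing $q$ by $-q$ in the case of a lens space if necessary, we may assume that $A$ is dihedral or of order two.
Then there are points $y_{1}, y_{2} \in \bbC\bbP^{1}$ in distinct $A$-orbits, each with a stabilizer of order two.
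Choose also points $x_{1}, \dots, x_{k}$ in distinct free $A$-orbits.
Let $s$ be the number of scalar matrices in $G$, and put
\[
R = \{\diag(t, t^{s+1}) \mid |t| = 1\}.
\]
For $1 \leq j \leq k$, let $J_{j}$ be a union of $j$ orbits of $R$ that are very close to the Hopf fiber $F = S^{3} \cap (\bbC \times 0)$.

Let $x$ be one of the chosen points, and let $G_{x}$ be its stabilizer in $G$.
Take $u \in \UU(2)$ carrying $F$ to the fiber over $x$.
We claim that $u^{-1}G_{x}u \subset R$.
If $x = x_{l}$, this group consists of the scalars $t$ with $t^{s} = 1$.
If $x = y_{l}$, it is a diagonal group of order $2s$ acting freely on $F$, and so it has a generator $\diag(\zeta,\zeta')$ with $\zeta = e^{\pi i/s}$.
This generator acts on $\bbC\bbP^{1}$ with order two, whence $\zeta' = -\zeta = \zeta^{s+1}$.
The claim follows.

Thus $G_{x}$ preserves each component of $u(J_{j})$, and the image $J_{j}(x)$ of $u(J_{j})$ in $X$ is a link of $j$ components.
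Its lift consists of one $\UU(2)$-translate of $J_{j}$ near each fiber over the orbit $Ax$.
The link
\[
L_{j} = J_{j}(y_{1}) \cup J_{j}(y_{2}) \cup \bigcup_{l \neq j} J_{l}(x_{l})
\]
has $j + k(k+1)/2$ components.
Since $|Ay_{1}| + |Ay_{2}| = |A|$, its lift consists of $|A|$ translates of each of $J_{1}, \dots, J_{k}$, placed near distinct fibers.
The space of tuples in $\UU(2)^{k|A|}$ that carry $F$ to pairwise distinct fibers is connected.
Join the tuples describing these $k$ lifts by paths in this space.
If the links $J_{l}$ are sufficiently close to $F$, the paths give isotopies between the lifts.
\end{proof}

For the second construction, we lift one link along several coverings, as was done in \cite{YoshidaQ8} for $L(4,1)$.
We distinguish the results by linking numbers, and obtain hyperbolicity from a theorem of Myers.

\begin{thm}[\cite{Myers83}]
\label{thm:myers}
In a compact oriented 3-manifold without spherical boundary components, every link is concordant to a link with hyperbolic exterior.
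\end{thm}

For a link $L \subset S^{3}$, we write $\Diff(S^{3},L)$ for the group of diffeomorphisms of $S^{3}$ preserving $L$.

\begin{lem}
\label{lem:retraction}
For every finite group $\Gamma \subset \UU(2)$, there are a $\Gamma$-invariant link $L \subset S^{3}$ and a homomorphism $r \colon \Diff(S^{3},L) \to \Gamma$ that is the identity on $\Gamma$.
Moreover, $L$ can be chosen so that $\Gamma$ acts freely on $S^{3} \setminus L$ with hyperbolic quotient.
\end{lem}
\begin{proof}
The set $\Sigma$ of points with non-trivial stabilizer is a finite, possibly empty, union of Hopf fibers.
Let $Q$ be the quotient of an invariant exterior of $\Sigma$ by $\Gamma$.
Take a trivial 3-component link in a ball in $Q$, and choose oriented lifts $K_{0}, K_{1}, K_{2}$ of its components.
For $g \in \Gamma$ and $j \in \{1,2\}$, we can add a clasp in $Q$ along the image of a generic arc from $K_{0}$ to $gK_{j}$.
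This increases $\lk(hK_{0}, hgK_{j})$ by one for each $h \in \Gamma$, and changes no other linking number among the translates of the $K_{i}$ and the components of $\Sigma$.
In this way we make the $2|\Gamma|$ numbers $\lk(K_{0}, gK_{j})$ distinct and greater than one.
All linking numbers other than these and their translates have absolute value at most one.
A concordance in $Q$ lifts to an equivariant concordance disjoint from $\Sigma$, which preserves linking numbers.
By Theorem~\ref{thm:myers}, we may thus assume that the link in $Q$ has hyperbolic exterior.

Put $L = \Sigma \cup \Gamma K_{0} \cup \Gamma K_{1} \cup \Gamma K_{2}$, and let $f \in \Diff(S^{3},L)$.
The translates of $K_{0}$ are the only components having $|\lk| > 1$ with $2|\Gamma|$ other components.
Hence $f(K_{0}) = r(f)K_{0}$ for a unique $r(f) \in \Gamma$.
The map $r(f)^{-1}f$ preserves $K_{0}$, and therefore preserves every $gK_{1}$.
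So $f$ and $r(f)$ induce the same permutation of the translates of $K_{1}$.
Since $\Gamma$ permutes these freely, $r$ is a homomorphism, and it is the identity on $\Gamma$.
\end{proof}

\begin{prop}
\label{prop:lower}
Suppose that $X$ contains no Klein bottle.
There is a family of hyperbolic links in $X$ with isotopic lifts that represents at least $[\hN : G\cC]$ isotopy classes and at least $[\hN : \cN]$ equivalence classes.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:retraction} to $\Gamma = \kappa^{-1}(A \times B)$.
This group is normal in $\hN$ and satisfies $G \subset \Gamma \subset G\cC$.
For $\nu \in \hN$, the link $\nu(L)$ is $\Gamma$-invariant and isotopic to $L$.
It is the lift of a hyperbolic link $L_{\nu} \subset X$.

Suppose that a diffeomorphism of $X$ carries $L_{\nu}$ to $L_{\xi}$.
It has a lift $f$ with $fgf^{-1} = \alpha(g)$ for some $\alpha \in \Aut(G)$.
The element $\xi^{-1}f\nu$ of $\Diff(S^{3},L)$ conjugates $\nu^{-1}g\nu \in \Gamma$ to $\xi^{-1}\alpha(g)\xi \in \Gamma$ for every $g \in G$.
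The same is then true of $\eta = r(\xi^{-1}f\nu) \in \Gamma$.
Hence $\xi\eta\nu^{-1}$ belongs to $\cN$ and induces $\alpha$.
It follows that $\xi\nu^{-1} \in \cN$.
If the diffeomorphism of $X$ is isotopic to the identity, we can choose $f$ so that $\alpha$ is the identity.
Then $\xi\eta\nu^{-1} \in \cC$, and so $\xi\nu^{-1} \in G\cC$.
\end{proof}

\section{Solid tori and re-embeddings}
\label{section:tori}

We turn to the upper bounds.
In what follows, $H$ denotes a finite group.

Suppose that $H$ acts freely on a torus $T$.
Then $T/H$ is a torus, and the covering identifies $H_{1}(T/H;\bbZ)$ with a lattice in $H_{1}(T;\bbR)$.
We call the resulting embedding
\[
H = H_{1}(T/H;\bbZ)/H_{1}(T;\bbZ) \to H_{1}(T;\bbR/\bbZ)
\]
the \emph{rotation vector} of the action.
In any invariant flat metric, $H$ acts by the translations that the rotation vector prescribes.

\begin{lem}
\label{lem:torus}
\begin{enumerate}
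\item Two free actions on $T$ with the same rotation vector are conjugate by a diffeomorphism isotopic to the identity.
\item A diffeomorphism of $T$ that commutes with a free action and is trivial on $H_{1}(T)$ is equivariantly isotopic to the identity.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), choose an invariant flat metric for each action, and take an affine map between them that is trivial on homology.
In (2), the induced map of $T/H$ is trivial on homology, and hence isotopic to the identity.
The lifted isotopy ends at a deck transformation, which is joined to the identity by translations.
\end{proof}

Let $J$ be a possibly empty link in a solid torus $V$.
We call $(V,J)$ \emph{rigid} if any two free actions of a finite group on $(V,J)$ that agree on $\partial V$ are conjugate by a diffeomorphism of $(V,J)$ that is the identity on $\partial V$.

\begin{lem}
\label{lem:solid}
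Let $V$ be a solid torus.
\begin{enumerate}
\item An action of $H$ on $V$ that agrees on $\partial V$ with a free action on $V$ is free.
\item If $J$ is empty or a core of $V$, then $(V,J)$ is rigid.
\item If $H$ acts freely on $V$ and preserves a copy $Y \subset \operatorname{int} V$ of the exterior of a non-trivial knot, then $H$ is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient of $V$ by a free action is orientable and irreducible, and its fundamental group is torsion-free and virtually $\bbZ$.
So it is a solid torus.

(1) The group of all lifts of elements of $H$ to the universal cover of $V$ is determined by the action on $\partial V$.
It is therefore infinite cyclic.
A non-trivial element of $H$ with a fixed point would have a non-trivial lift of finite order.

(2) The two quotients are solid tori with the same boundary and the same meridian.
If $J$ is a core, its image in each quotient is a core, since the exterior of the image is covered by $T^{2} \times I$ and has two boundary components.
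Hence the identity of the boundary extends to a diffeomorphism of the quotient pairs.
The fundamental group of a solid torus is carried by its boundary, and so this diffeomorphism has an equivariant lift that is the identity on $\partial V$.

(3) The torus $\partial Y/H$ is compressible in $V/H$ but not in $Y/H$.
The union of $Y/H$ and a neighborhood of a compressing disk is bounded by a sphere, and hence is a ball.
Thus the covering $Y \to Y/H$ is trivial.
Since $Y$ is connected, $H$ is trivial.
\end{proof}

Fix a link $L \subset S^{3}$.
A \emph{block} is a compact connected 3-dimensional submanifold $M \subset S^{3} \setminus L$ whose boundary is a non-empty union of tori.
The closures of the components of $S^{3} \setminus M$ are its \emph{branches}.
Each branch $Y$ is bounded by one torus.
By Alexander's theorem, either $Y$ is a solid torus, or $Y$ is the exterior of a non-trivial knot and $\overline{S^{3} \setminus Y}$ is a solid torus.
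In the second case we call $Y$ \emph{knotted}.
The torus $\partial Y$ carries two \emph{distinguished slopes}, those that are null-homologous on its two sides, and they form a basis of $H_{1}(\partial Y)$.
Let $\hM$ be the manifold obtained by replacing each branch $Y$ with a solid torus whose meridian is the slope null-homologous in $Y$.

A diffeomorphism of $M$ is \emph{admissible} if it extends to an element of $\Diff(S^{3},L)$.
This property depends only on the isotopy class of its restriction to $\partial M$.
Admissible diffeomorphisms respect both kinds of distinguished slopes.
Adapting the terminology of \cite{KMMY25, Yoshida25}, we say that $M$ is \emph{outermost} for a free action on $S^{3}$ if the action preserves $M$ and every knotted branch has trivial stabilizer.
The next lemma is an equivariant form of the re-embedding in \cite[Proposition 2.2]{Budney06}.

\begin{lem}
\label{lem:filling}
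The manifold $\hM$ is diffeomorphic to $S^{3}$, and every action of a compact Lie group on $M$ by admissible diffeomorphisms extends to $\hM$.
If $M$ is outermost for a free action $\rho$ of $H$ on $S^{3}$, then every extension of $\rho|_{M}$ to $\hM$ is conjugate to $\rho$.
\end{lem}
\begin{proof}
To extend an action, choose an invariant collar and an invariant flat metric on $\partial M$.
Identify each boundary torus affinely with $S^{1} \times S^{1}$ by means of its distinguished slopes.
The group acts by maps of the form $(z,w) \mapsto (az^{\pm1}, bw^{\pm1})$ between these tori, and these maps extend linearly over the solid tori $D^{2} \times S^{1}$.

Suppose that $M$ is outermost for $\rho$.
A knotted branch $Y$ embeds in $S^{3}/\rho$.
As this manifold has finite fundamental group, $\partial Y$ has a compressing disk there, necessarily outside $Y$.
Let $U$ be the union of $Y$ and a 2-handle along this disk.
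Since $\pi_{1}(Y) \to \pi_{1}(U)$ is onto, $U$ lifts to $S^{3}$.
It is bounded by a sphere, and so it is a ball.
Consequently the attaching curve generates $H_{1}(Y)$, and has intersection number $\pm1$ with the slope null-homologous in $Y$.
Replacing $Y$ with the solid torus prescribed above therefore turns $U$ into another ball.
There is then a diffeomorphism between the old and new quotients that is the identity outside these balls, and it lifts equivariantly.

Repeating this for each orbit of knotted branches, we obtain an extension of $\rho|_{M}$ to $\hM$ that is conjugate to $\rho$.
In particular, the case of the trivial group shows that $\hM \cong S^{3}$.
Any other extension is conjugate to this one.
To see this, apply Lemma~\ref{lem:solid} (1) and (2) to one solid torus in each orbit and to its stabilizer, and extend equivariantly.
\end{proof}

Here and below, an equivariant map obtained by gluing along tori is smoothed near these tori, using the uniqueness of collars in the quotient manifold.

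\begin{lem}
\label{lem:gluing}
Let $Z$ be either $S^{3}$ or a solid torus in $S^{3}$ with $L \cup M \subset Z$ and $\partial Z \subset \partial M$.
Let $\rho_{0}$ and $\rho_{1}$ be free actions of $H$ on $(Z,L)$ preserving $M$.
Suppose that
\begin{itemize}
\item an admissible diffeomorphism $f$ preserving $\partial Z$ conjugates $\rho_{0}|_{M}$ to $\rho_{1}|_{M}$, and
\item every branch $Y \subset Z$ with non-trivial stabilizer under $\rho_{0}$ is a solid torus such that $(Y, L \cap Y)$ is rigid.
\end{itemize}
Then a diffeomorphism of $(Z,L)$ that agrees with $f$ on $\partial Z$ conjugates $\rho_{0}$ to $\rho_{1}$.
\end{lem}
\begin{proof}
Extend $f$ to $F \in \Diff(S^{3},L)$.
Choose one branch $Y \subset Z$ in each $\rho_{0}$-orbit.
The stabilizer of $Y$ acts freely on $(Y, L \cap Y)$ by $\rho_{0}$ and by $F^{-1}\rho_{1}F$, and these actions agree on $\partial Y$.
By hypothesis, the first is conjugated to the second by a diffeomorphism $F_{Y}$ of $(Y, L \cap Y)$ that is the identity on $\partial Y$.
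Now extend $f$ over $\rho_{0}(h)(Y)$ by $\rho_{1}(h)FF_{Y}\rho_{0}(h)^{-1}$.
\end{proof}

\section{Hyperbolic and Seifert fibered pieces}
\label{section:pieces}

We keep the link $L \subset S^{3}$ and a block $M$.
A family of free actions on $M$ is \emph{in normal form} if one of the following holds.
\begin{itemize}
\item[(H)] $M$ is a hyperbolic manifold of finite volume truncated along horospherical tori, and all the actions are isometric.
\item[(S)] $M = P \times S^{1}$ for a compact planar surface $P$, and all the actions commute with the rotations of the factor $S^{1}$.
\end{itemize}

We first study the case (S).
Give two branches $Y$ and $Y'$ the same \emph{color} if some diffeomorphism $(Y, L \cap Y) \to (Y', L \cap Y')$ preserves the homology class of the oriented fiber on the boundary.
This colors the boundary circles of $P$.
An admissible diffeomorphism commuting with $S^{1}$ induces a color-preserving diffeomorphism of $P$.
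The following lemma goes in the opposite direction.

\begin{lem}
\label{lem:product}
Let $M = P \times S^{1}$ be a block.
\begin{enumerate}
\item Every color-preserving diffeomorphism $\varphi$ of $P$ is induced by an admissible diffeomorphism $f$ that commutes with $S^{1}$ and is trivial on the homology of each boundary torus that it preserves.
\item Let $\Psi$ and $\Psi'$ be finite groups of admissible diffeomorphisms commuting with $S^{1}$.
If they induce the same group of diffeomorphisms of $P$, then $\Psi'$ is conjugate into $S^{1} \cdot \Psi$ by a map $(x,t) \mapsto (x, e^{iv(x)}t)$ with $v \colon P \to \bbR$.
Such a map is isotopic to the identity, and hence admissible.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a branch $Y$, let $c_{Y}$ be the corresponding oriented boundary circle of $P \times \{1\}$, and let $e_{Y}$ be the class of the fiber in $H_{1}(\partial Y)$.
For each color, choose a branch $Y_{0}$ and, for all $Y$ of that color, diffeomorphisms $\psi_{Y} \colon Y_{0} \to Y$ as in the definition of color.
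Then $(\psi_{Y})_{*}c_{Y_{0}} = c_{Y} + a_{Y}e_{Y}$ with $a_{Y} \in \bbZ$.
The integers $a_{\varphi(Y)} - a_{Y}$ have sum zero, and so there is a map $u \colon P \to S^{1}$ of degree $a_{\varphi(Y)} - a_{Y}$ on each $c_{Y}$.
Put $f(x,t) = (\varphi(x), u(x)t)$.
On $H_{1}(\partial Y)$, this map agrees with $\psi_{\varphi(Y)}\psi_{Y}^{-1}$.
The two maps are therefore isotopic on $\partial Y$, which proves (1).

(2) For $f \in \Psi'$, choose $\bar{f} \in \Psi$ inducing the same map on $P$.
Then $f\bar{f}^{-1}$ is the multiplication by a function $u_{f} \colon P \to S^{1}$.
This function is well defined up to a constant factor, because a function of finite order is constant.
The multiplication by $u_{f}$ is admissible and preserves each boundary torus.
On the homology of that torus it is unipotent and preserves both distinguished slopes, and so it is the identity.
Thus $u_{f}$ has degree zero on every boundary circle.
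Since $P$ is planar, we can write $u_{f} = e^{iv_{f}}$ for a well-defined $v_{f} \in C^{\infty}(P,\bbR)/\bbR$.

The group $\Psi'$ acts linearly on this vector space, and $v_{ff'} = v_{f} + f \cdot v_{f'}$.
The average $v$ of the $v_{f'}$ over $f' \in \Psi'$ satisfies $v = v_{f} + f \cdot v$.
Hence $e^{-iv}fe^{iv} \in S^{1} \cdot \bar{f}$ for every $f \in \Psi'$.
\end{proof}

We also need to compare finite group actions on $P$.
Attach disks, called \emph{caps}, to all boundary circles of $P$ or to all but one.
The result is a sphere or a disk $\hP$ with colored caps.
Let $\Phi$ be a finite group of diffeomorphisms of $\hP$ that permutes the caps and preserves their colors.
Recall that $\Phi$ is conjugate to a group of rotations.
A cap with non-trivial stabilizer contains exactly one point of a non-free orbit, and the other caps contain none.
We \emph{label} each non-free orbit with the color of the caps containing it, or as blank if it lies in $P$.
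For every color $c$, we have
\begin{equation}
\label{eq:count}
\#\{\text{caps of color } c\} \equiv \sum_{O \text{ labeled } c} |O| \pmod{|\Phi|}.
\end{equation}
In $\hP/\Phi$, the caps become disjoint disks, each containing at most one cone point.
Consequently, the system of colored caps is determined up to $\Phi$-equivariant isotopy by the labels and the number of caps of each color.

\begin{lem}
\label{lem:rooted}
Let $\rho_{0}$ and $\rho_{1}$ be free actions of $H$ on $M$ by admissible diffeomorphisms, in normal form.
Suppose that they preserve a boundary torus $T$ and have the same rotation vector on $T$.
Then they are conjugate by an admissible diffeomorphism that preserves $T$ and is trivial on $H_{1}(T)$.
\end{lem}
\begin{proof}
In the case (H), the isometries $\rho_{0}(h)$ and $\rho_{1}(h)$ restrict to the same translation of $T$, and hence they are equal.

In the case (S), cap all boundary circles of $P$ except the image of $T$, and extend the two induced actions to the disk $\hP$.
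Both are conjugate to the action by rotations whose angles are given by the rotation vector modulo the fiber direction.
If this action is trivial, the two actions on $P$ agree.
Otherwise its only non-free orbit is the center, whose label is determined by \eqref{eq:count}.
So the two actions on $P$ are conjugate by a color-preserving diffeomorphism that preserves the image of $T$.
By Lemma~\ref{lem:product} (1), we may assume that they agree.
By Lemma~\ref{lem:product} (2), we may further assume that $\rho_{1}(h) = \chi(h)\rho_{0}(h)$ with $\chi(h) \in S^{1}$.
The two rotation vectors then differ by $\chi$ in the fiber direction, and therefore $\chi$ is trivial.
\end{proof}

The next lemma fails for groups of order two and for dihedral groups.
This failure is what we exploited in Proposition~\ref{prop:klein}.

\begin{lem}
\label{lem:base}
Let $\Phi$ and $\Phi'$ be isomorphic finite groups of color-preserving diffeomorphisms of $P$, neither dihedral nor of order two.
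Then they are conjugate as subgroups by a color-preserving diffeomorphism of $P$.
\end{lem}
\begin{proof}
We may assume that the groups are non-trivial.
Cap all boundary circles, and conjugate both extended groups to the same group of rotations of the sphere.
The possible values of the right-hand side of \eqref{eq:count} are as follows.
\[
\begin{array}{c|c|l}
|\Phi| & \text{sizes of non-free orbits} & \text{partial sums modulo } |\Phi| \\ \hline
r \geq 3 \ (\text{cyclic}) & 1, 1 & 0, 1, 2 \\
12 & 4, 4, 6 & 0, 4, 6, 8, 10, 2 \\
24 & 6, 8, 12 & 0, 6, 8, 12, 14, 18, 20, 2 \\
60 & 12, 20, 30 & 0, 12, 20, 30, 32, 42, 50, 2
\end{array}
\]
In each row, distinct sub-multisets of sizes have distinct sums modulo $|\Phi|$.
Hence the labels for $\Phi$ and $\Phi'$ agree, except possibly for an exchange of two orbits of equal size.
This exchange is realized by an element of the normalizer in $\SO(3)$, namely a half-turn exchanging the poles in the cyclic case, and an octahedral rotation in the tetrahedral case.
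Once the labels agree, an equivariant isotopy matches the colored caps.
\end{proof}

We can now compare several actions inside one finite subgroup of $\SO(4)$.

\begin{prop}
\label{prop:model}
Suppose that $X$ contains no Klein bottle.
Let $\rho_{1}, \dots, \rho_{k}$ be actions of $G$ on $(S^{3},L)$ of type $X$.
Suppose that a block $M$ is outermost for each of them, and that they are in normal form on $M$.
Then there are a finite group $\Gamma \subset \SO(4)$ and homomorphisms $\sigma_{i} \colon G \to \Gamma$ of type $X$ with the following property.
If $\alpha \in \Aut(G)$ and $\sigma_{i}$ is conjugate to $\sigma_{j} \circ \alpha$ in $\Gamma$, then $\rho_{i}$ and $\rho_{j} \circ \alpha$ are conjugate on $M$ by an admissible diffeomorphism.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:filling}, every extension of $\rho_{i}|_{M}$ to $\hM$ is of type $X$.
This remains true if $\rho_{i}|_{M}$ is conjugated by an admissible diffeomorphism, since the latter extends to $\hM$.
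From now on, $\rho_{i}$ denotes the action on $M$.
We first treat two special cases.

\emph{Case 1: the groups $\rho_{i}(G)$ generate a finite group $\Gamma$.}
Extend $\Gamma$ to $\hM \cong S^{3}$, and identify it with a subgroup of $\SO(4)$ by Theorem~\ref{thm:linear}.
Then $\sigma_{i} = \rho_{i}$ has the required properties.
This settles the case (H), in which the isometry group of $M$ is finite.

\emph{Case 2: all $\rho_{i}$ preserve a boundary torus $T$ that is a Heegaard torus of $\hM$.}
Identify $\hM$ with $S^{3} \subset \bbC^{2}$ so that $T$ becomes the Clifford torus.
Then $H_{1}(T;\bbR/\bbZ)$ is the diagonal subgroup of $\UU(2)$.
Let $\sigma_{i}$ be the rotation vector of $\rho_{i}$ on $T$, and let $\Gamma$ be the finite abelian group generated by all $\sigma_{i}(G)$.
By Lemma~\ref{lem:torus} (1), an extension of $\rho_{i}$ to $\hM$ can be conjugated to agree with $\sigma_{i}$ on $T$.
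Applying Lemma~\ref{lem:solid} (1) and (2) on both sides of $T$, we see that it is conjugate to $\sigma_{i}$.
Thus $\sigma_{i}$ is of type $X$.
If $\sigma_{i}$ and $\sigma_{j} \circ \alpha$ are conjugate in $\Gamma$, they are equal, and Lemma~\ref{lem:rooted} applies.

It remains to reduce the case (S) to these two.
For a boundary torus $T$, let $\mu_{T} \geq 0$ be the geometric intersection number of the fiber with the meridian of the solid torus attached along $T$ in $\hM$.
If a prime $\ell$ divided two of these numbers, $H_{1}(\hM) = 0$ would map onto $\bbZ/\ell\bbZ$.
So they are pairwise coprime.

Suppose that $\mu_{T} \neq 1$ for some $T$.
No other torus has the same number, and hence all $\rho_{i}$ preserve $T$.
If $\mu_{T} = 0$, all the other numbers are $1$.
If $\mu_{T} \geq 2$, none of them is $0$, and the fibration extends to a Seifert fibration of $\hM \cong S^{3}$, which has at most two singular fibers.
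In either case, the side of $T$ in $\hM$ containing $M$ is Seifert fibered over a disk with at most one singular fiber.
It is thus a solid torus, and we are in Case 2.

Suppose finally that all $\mu_{T}$ are $1$.
For each $i$, extend the action of the compact group $S^{1} \cdot \rho_{i}(G)$ to $\hM$ as in the proof of Lemma~\ref{lem:filling}.
The circle acts freely, with quotient the sphere $\hP$.
Let $\Phi_{i}$ be the group induced by $\rho_{i}(G)$ on $\hP$.
Then $X$ is Seifert fibered over the orbifold $\hP/\Phi_{i}$.
The preimage of an embedded arc joining two cone points of order two would be a Klein bottle.
Hence $\Phi_{i}$ is neither dihedral nor of order two.

We claim that the isomorphism class of $\Phi_{i}$ does not depend on $i$.
If $\Phi_{i}$ is cyclic, it fixes a point of $\hP$, so that $G$ acts freely on a circle and is cyclic.
Thus if $G$ is not cyclic, $\Phi_{i}$ is polyhedral and has trivial center.
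The kernel of $G \to \Phi_{i}$ acts through $S^{1}$ and is central.
It follows that $\Phi_{i}$ is the quotient of $G$ by its center.

If $G$ is cyclic, take an invariant disk around a fixed point of $\Phi_{i}$.
The preimage of its boundary is an invariant Heegaard torus of $\hM$ whose sides are invariant.
As in Case 2, the extension of $\rho_{i}$ is conjugate to the diagonal action given by its rotation vector on this torus.
Let $(\theta_{1},\theta_{2})$ be the value of the rotation vector on a generator of $G$.
A fiber meets the meridians of both sides once, and so its class is $\pm(1,\varepsilon)$ with $\varepsilon = \pm1$.
The sign $\varepsilon$ is determined by the linking number in $\hM$ of two fibers of $M$, and hence is independent of $i$.
The order of $\Phi_{i}$ is the order of $\theta_{1} - \varepsilon\theta_{2}$ in $\bbR/\bbZ$.
By Lemma~\ref{lem:type}, this order is $|A|$ if $\varepsilon = 1$, and $|B|$ if $\varepsilon = -1$.
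The claim is proved.

By Lemmas~\ref{lem:base} and \ref{lem:product}, we can now conjugate each $\rho_{i}(G)$ into $S^{1} \cdot \rho_{1}(G)$ by an admissible diffeomorphism.
If $\rho_{i}(g) = t\rho_{1}(g')$ with $t \in S^{1}$, then $t^{|G|} = 1$.
Hence the conjugated groups generate a finite group, and we are in Case 1.
\end{proof}

\section{Prime and JSJ decompositions}
\label{section:jsj}

In this section, we find a block to which Proposition~\ref{prop:model} applies, and show that its invariant branches are rigid.
We refer to \cite{AFW15, Jaco80} for the prime and JSJ decompositions and for the geometrization of the pieces.
We write $N(L)$ for a closed tubular neighborhood of $L$.

\begin{lem}
\label{lem:normal}
Let $Z$ be $S^{3}$ or a solid torus in $S^{3}$.
Let $L \subset Z$ be a non-empty link whose exterior $E$ in $Z$ is irreducible and is neither a solid torus nor $T^{2} \times I$.
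Let $\rho_{1}, \dots, \rho_{k}$ be free actions of $H$ on $(Z,L)$ whose quotients contain no Klein bottle.
The following can be achieved by conjugating each $\rho_{i}$ by a diffeomorphism of $(Z,L)$ isotopic to the identity.
\begin{enumerate}
\item All $\rho_{i}$ preserve $N(L)$ and a fixed system of JSJ tori of $E$.
\item If the actions in \textup{(1)} preserve a common JSJ piece $M'$, then they can be put in normal form on an invariant block $M$.
Here $M = M'$ if $M'$ is hyperbolic, and $M$ is the exterior of the singular fibers in $M'$ if $M'$ is Seifert fibered.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By the uniqueness of tubular neighborhoods, we may assume that $N(L)$ is invariant.
The manifold $E/\rho_{i}$ is irreducible and contains no Klein bottle, and so its JSJ tori lift to a system of JSJ tori of $E$ (see \cite[Section 1.9]{AFW15} or \cite[Lemma 2.11]{KMMY25}).
Such a system is unique up to isotopy.

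(2) It suffices to conjugate by isotopies of $M'$ or $M$, since they extend to $(Z,L)$.
If $M'$ is hyperbolic, so is the JSJ piece $M'/\rho_{i}$.
Lift its metric, truncating so that all boundary tori of $M'$ have the same small area, independent of $i$.
By Mostow--Prasad rigidity \cite{Mostow73, Prasad73} and Waldhausen's isotopy theorem \cite{Waldhausen68}, these $k$ metrics differ by diffeomorphisms isotopic to the identity.
This gives (H).

Otherwise $M'/\rho_{i}$ is Seifert fibered.
Its base is orientable, because the preimage of a one-sided curve would be a Klein bottle.
The lifted fibration of $M'$ is therefore given by an effective circle action commuting with $\rho_{i}$.
The piece $M'$ has non-empty boundary and is not a solid torus, $T^{2} \times I$, or the twisted $I$-bundle over the Klein bottle.
Hence its Seifert fibration is unique up to isotopy \cite[Chapter VI]{Jaco80}.
We may thus assume that the $k$ circle actions have the same oriented orbits, and that all $\rho_{i}$ preserve the same fibered neighborhood of the singular fibers.
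Its complement is a product $M = P \times S^{1}$, where $P$ is planar because every torus in $S^{3}$ separates.
Let $*_{i}$ denote the $i$-th circle action.
The map $(x,t) \mapsto t *_{i} (x,1)$ conjugates the standard circle action to $*_{i}$.
It preserves each oriented fiber and fixes a section, and so it is isotopic to the identity.
This gives (S).
\end{proof}

The next proposition is a version relative to the boundary of the theorem of Kotorii, Mahmoudi, Matsumoto, and Yoshida on links in the solid torus \cite[Theorem 4.5]{KMMY25}.
We derive it from the lemmas above.

\begin{prop}
\label{prop:rigid}
If a link $J$ in a solid torus $V$ has irreducible exterior, then $(V,J)$ is rigid.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:solid} (2), we may assume that $J$ is neither empty nor a core.
We use induction on the number of JSJ pieces of the exterior.
Embed $V$ in $S^{3}$ in the standard way, and take $L = J$.
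Let $\rho_{0}$ and $\rho_{1}$ be free actions of $H$ on $(V,J)$ that agree on $\partial V$.
Their quotients are solid tori, which contain no Klein bottle.
Apply Lemma~\ref{lem:normal} to the piece containing $\partial V$, and let $M$ be the resulting block.
The conjugated actions still have the same rotation vector on $\partial V$.
Their elements are isotopic to the identity on $\partial V$, and so they extend to $S^{3}$ and are admissible on $M$.
By Lemma~\ref{lem:rooted}, the actions on $M$ are conjugate by an admissible diffeomorphism that preserves $\partial V$ and is trivial on $H_{1}(\partial V)$.

A branch $Y \subset V$ with non-trivial stabilizer is a solid torus by Lemma~\ref{lem:solid} (3).
It is a neighborhood of a singular fiber, a component of $N(J)$, or bounded by a JSJ torus.
In the last case, the exterior of $J \cap Y$ in $Y$ is irreducible and has fewer JSJ pieces.
So $(Y, J \cap Y)$ is rigid in all cases.
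By Lemma~\ref{lem:gluing}, the original actions $\rho_{0}$ and $\rho_{1}$ are conjugate by a diffeomorphism of $(V,J)$ that is trivial on $H_{1}(\partial V)$.
Its restriction to $\partial V$ commutes with the common action there.
By Lemma~\ref{lem:torus} (2), we can modify it in an invariant collar so that it is the identity on $\partial V$.
\end{proof}

Different actions may have different outermost pieces.
A counting argument shows that this difference disappears after conjugation.

\begin{lem}
\label{lem:outermost}
Suppose that $X$ contains no Klein bottle and that $G$ is non-trivial.
Let $L \subset S^{3}$ be a non-empty non-split link, and let $\rho_{1}, \dots, \rho_{k}$ be actions of $G$ on $(S^{3},L)$ of type $X$.
After conjugating each $\rho_{i}$ in $\Diff(S^{3},L)$, there is a block $M$ such that
\begin{itemize}
\item $M$ is outermost for every $\rho_{i}$,
\item the actions are in normal form on $M$, and
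\item $(Y, L \cap Y)$ is rigid for every branch $Y$ that is a solid torus.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that the exterior of $L$ is a solid torus or $T^{2} \times I$, that is, $L$ is the unknot or the Hopf link.
We may assume that $N(L)$ is invariant.
No $\rho_{i}$ exchanges the components of the Hopf link, since the quotient of the exterior would be the twisted $I$-bundle over the Klein bottle.
After isotopies, all $\rho_{i}$ act by translations on a common collar $M = T^{2} \times I$ of a boundary torus of the exterior.
This block has the required properties by Lemma~\ref{lem:solid} (2).

In the other cases, apply Lemma~\ref{lem:normal} (1).
The graph dual to the JSJ decomposition is a finite tree, and all $\rho_{i}$ preserve its center, which is a vertex or an edge.
If it is an edge with torus $T$, no $\rho_{i}$ exchanges the sides of $T$, since $T/\rho_{i}$ would be a Klein bottle.
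Hence all $\rho_{i}$ preserve a common JSJ piece $M'$.

We claim that, for each $\rho_{i}$, at most one knotted branch of $M'$ has non-trivial stabilizer.
Such a branch is then invariant under the whole group.
By Lemma~\ref{lem:solid} (3), a non-trivial element cannot preserve two knotted branches, because one of them lies in the solid torus complementary to the other.
The group $G$ is cyclic or contains $-I$, and so it has a central element $z \neq 1$.
If $g \neq 1$ preserves a knotted branch $Y$, then it also preserves $zY$, and therefore $zY = Y$.
Since $z$ preserves at most one knotted branch, the claim follows.

Suppose that $M'$ is not outermost for some action, say $\rho_{1}$, and let $Y$ be its invariant knotted branch.
Let $\Psi$ be the group generated by all $\rho_{i}(G)$.
It preserves $M'$ and the JSJ decomposition.
In the $\Psi$-orbit of $Y$, the action $\rho_{1}$ fixes $Y$ and permutes the other branches freely.
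So the size of this orbit is congruent to $1$ modulo $|G|$, and no $\rho_{i}$ acts freely on it.
By the claim, each $\rho_{i}$ preserves a branch in this orbit.
After conjugation by elements of $\Psi$, all $\rho_{i}$ preserve $Y$.
They then preserve the JSJ piece $M''$ in $Y$ adjacent to $\partial Y$, and we replace $M'$ with $M''$.

The branch of $M''$ containing $M'$ is the solid torus $\overline{S^{3} \setminus Y}$.
Hence, when this step is repeated, it traces a path in the tree without backtracking.
The process ends at a piece that is outermost for all $\rho_{i}$.
Apply Lemma~\ref{lem:normal} (2) to this piece.
The additional branches are solid tori, and so the resulting block is outermost.
The last property follows from Proposition~\ref{prop:rigid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (1) follows from Proposition~\ref{prop:klein}.
Suppose that $X$ contains no Klein bottle.
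By Lemma~\ref{lem:index} and Proposition~\ref{prop:lower}, it remains to show that
\[
n(X) \leq [\hN : G\cC] \quad \text{and} \quad d(X) \leq [\hN : \cN].
\]
This is clear if $G$ is trivial, and so we assume that $|G| \geq 2$.
Let $L_{1}, \dots, L_{k}$ be links in $X$ whose lifts are isotopic to a link $L$.

We first remove split summands, as in \cite{KMMY25, Yoshida25}.
By the prime decomposition, $L_{i}$ is the union of a possibly empty link $L_{i}'$ with irreducible exterior and of \emph{local summands}, which are non-split links of $S^{3}$ placed in disjoint balls.
The lift of $L_{i}'$ is empty or non-split, because its exterior has trivial $\pi_{2}$ by the sphere theorem.
Thus the split summands of $L$ are this lift and $|G|$ copies of each local summand.
The multiset of split summands is an isotopy invariant of $L$.
The lift of $L_{i}'$ is its only member with multiplicity not divisible by $|G|$, and there is no such member if $L_{i}'$ is empty.
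It follows that the links $L_{i}'$ have isotopic lifts, and that the local summands do not depend on $i$.
If $L_{i}'$ and $L_{j}'$ are isotopic or equivalent, then so are $L_{i}$ and $L_{j}$.
We may therefore assume that $L$ is non-empty and non-split.

Choose diffeomorphisms $f_{i}$ of $S^{3}$ carrying $L$ to the lift of $L_{i}$.
The actions $\rho_{i} = f_{i}^{-1}\iota f_{i}$ preserve $L$ and are of type $X$.
Composing the $f_{i}$ with elements of $\Diff(S^{3},L)$, we may assume that there is a block $M$ as in Lemma~\ref{lem:outermost}.
Take $\Gamma$ and $\sigma_{i}$ from Proposition~\ref{prop:model}.

Suppose that $\sigma_{i}$ is conjugate to $\sigma_{j} \circ \alpha$ in $\Gamma$ for some $\alpha \in \Aut(G)$.
By Proposition~\ref{prop:model} and Lemma~\ref{lem:gluing}, some $F \in \Diff(S^{3},L)$ conjugates $\rho_{i}$ to $\rho_{j} \circ \alpha$.
Then $f_{j}Ff_{i}^{-1}$ conjugates $\iota$ to $\iota \circ \alpha$, and descends to a diffeomorphism $(X,L_{i}) \to (X,L_{j})$.
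Thus $L_{i}$ and $L_{j}$ are equivalent.
If $\alpha$ is the identity, they are isotopic by Lemma~\ref{lem:type}.

By Lemma~\ref{lem:type}, we can write $\sigma_{i} = \gamma_{i}\iota\gamma_{i}^{-1}$ with $\gamma_{i} \in \SO(4)$.
Conjugating $\Gamma$ and all $\sigma_{i}$ by $\gamma_{1}^{-1}$, we may assume that $G \subset \Gamma$.
By Lemma~\ref{lem:overgroup}, after conjugating each $\sigma_{i}$ in $\Gamma$, we may assume that $\gamma_{i} \in \hN$.
If $\gamma_{i} \in \gamma_{j}\cN$, then $\sigma_{i} = \sigma_{j} \circ \alpha$ for some $\alpha \in \Aut(G)$, and so $L_{i}$ and $L_{j}$ are equivalent.
If $\gamma_{i} \in \gamma_{j}g\cC$ with $g \in G$, then $\sigma_{i}$ is the conjugate of $\sigma_{j}$ by $\sigma_{j}(g) \in \Gamma$, and so $L_{i}$ and $L_{j}$ are isotopic.
Hence $L_{1}, \dots, L_{k}$ represent at most $[\hN : \cN]$ equivalence classes and at most $[\hN : G\cC]$ isotopy classes.
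\end{proof}

\end{document}
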